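\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
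\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Common divisors and complex multiplication]{Common divisors of elliptic divisibility sequences and complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the positive density form of Silverman's elliptic analogue of the Ailon--Rudnick conjecture. For independent rational points $P,Q$ on an elliptic curve with complex multiplication, the denominators of $nP$ and $nQ$ share at least $(\log n)^{\eta+o(1)}$ primes for almost all $n$, where $\eta=\frac32\log 2-1$. The cause is that the Erd\H{o}s--Wagstaff theorem fails for the exponents of the groups $E(\F_p)$. For the number of these exponents that divide a typical integer, we show that $\eta$ is sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two unrelated divisibility sequences are expected to have coprime terms quite often, although this is very hard to prove. In this paper we use sieve methods to exhibit a natural family in which coprime terms have density $0$. We first recall what is expected, and why.

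\subsubsection*{The multiplicative group}
Let $a,b\geq 2$ be multiplicatively independent integers. Bugeaud, Corvaja and Zannier \cite{BCZ} proved that $\gcd(a^n-1,b^n-1)=e^{o(n)}$. Ailon and Rudnick \cite{AR} conjectured that this greatest common divisor equals $1$ infinitely often, provided that it does so for $n=1$.

\subsubsection*{Abelian varieties}
Let $A$ be an abelian variety over a number field $k$ and let $P\in A(k)$ have infinite order. Write $D_n$ for the ideal obtained by pulling back the zero section of the N\'eron model along $nP$. A prime of good reduction divides $D_n$ precisely when $nP$ reduces to the identity there. Silverman \cite[Conjecture 10]{Sil05} conjectured, for $k=\Q$, that $D_n=D_1$ infinitely often if $\dim A\geq 2$ and $\Z P$ is Zariski dense. When $A$ is the square of an elliptic curve, this concerns the greatest common divisor of two elliptic divisibility sequences. We refer to Nguyen-Dang \cite{ND1,ND2} for recent work around both conjectures.

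\subsubsection*{Function fields}
Over function fields of characteristic $0$, analogues have been proved by Ailon and Rudnick \cite{AR}, by Silverman \cite{Sil04}, by Ghioca, Hsia and Tucker \cite{GHT}, and by Barroero, Capuano and Turchet \cite{BCT}. In that setting the good indices have positive density, because they need only avoid the multiples of finitely many integers greater than $1$. Curves with complex multiplication (CM) are no exception, being covered by \cite{Sil04}.

\subsubsection*{Shifted primes}
Over $\Q$ there are infinitely many conditions to avoid, since a prime $p\nmid ab$ divides both $a^n-1$ and $b^n-1$ whenever $p-1\mid n$. However, Erd\H{o}s and Wagstaff \cite{EW} showed that the upper density of the integers with a divisor $p-1>y$ tends to $0$ as $y\to\infty$. (Sharp estimates are due to Ford \cite{Ford}.) Thus the common factors forced by Fermat's little theorem leave a positive proportion of the indices untouched.

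\medskip

This evidence suggests the following strengthening of Silverman's conjecture, which we call its \emph{positive density form}.

\begin{question}\label{q}
Suppose that $\dim A\geq 2$ and that $\Z P$ is Zariski dense in $A$. Does the set of $n$ with $D_n=D_1$ have positive density?
\end{question}

Our main result gives a negative answer. Throughout the paper we put
$$
\eta=\tfrac32\log 2-1=0.0397\ldots,
$$
we write $\omega$ for the number of distinct prime factors, and ``almost all'' refers to natural density.

\begin{theorem}\label{thm:main}
Suppose that $A$ is isogenous over $\overline{k}$ to a power of a CM elliptic curve, and that $\Z P$ is Zariski dense in $A$. Then, for any $\ve>0$, we have
$$
\omega(D_n)\geq(\log n)^{\eta-\ve}
$$
for almost all $n$. In particular, the set of $n$ with $D_n=D_1$ has density $0$.
\end{theorem}

The theorem is unconditional and holds however large the dimension is. It does not contradict Silverman's conjecture in its original form, which asks only for infinitely many $n$ and which we do not settle. Nor is the growth likely to be seen numerically, since $(\log n)^\eta<2$ when $n$ has fewer than ten million digits.

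Given an elliptic curve $E/\Q$ with an integral Weierstrass equation and a non-torsion point $P\in E(\Q)$, let $b_n(P)^2$ be the denominator of $x(nP)$, with $b_n(P)>0$.

\begin{corollary}\label{cor}
Let $E/\Q$ have CM and let $P,Q\in E(\Q)$ be linearly independent over $\Z$. Then, for any $\ve>0$, the integer $\gcd(b_n(P),b_n(Q))$ has at least $(\log n)^{\eta-\ve}$ distinct prime factors for almost all $n$.
\end{corollary}

\begin{proof}
Suppose that $\alpha P+\beta Q=0$ for endomorphisms $\alpha,\beta$. Complex conjugation gives $\overline\alpha P+\overline\beta Q=0$. Taking the sum and the difference of these relations, and clearing a purely imaginary factor from the latter, we find that $\alpha=\beta=0$. Hence $\Z(P,Q)$ is Zariski dense in $E^2$, and Theorem \ref{thm:main} applies.
\end{proof}

For example, one may take $P=(-2,3)$ and $Q=(2,5)$ on $y^2=x^3+17$, where $b_1(P)=b_1(Q)=1$.

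The primes that we find arise from the elliptic version of Fermat's little theorem. For a prime $p$ of good reduction, let $e_p$ be the exponent of the group $E(\F_p)$, and put
$$
\omega_E(n)=\#\{p: e_p\mid n\}.
$$
Our second result shows that $\eta$ is the true exponent for this function.

\begin{theorem}\label{thm:exp}
Let $E/\Q$ have CM. There is an integer $t_E\geq1$ such that, for any $\ve>0$, we have
$$
(\log n)^{\eta-\ve}\leq\omega_E(n)\leq(\log n)^{\eta+\ve}
$$
for almost all multiples $n$ of $t_E$.
\end{theorem}

In particular, the integers with a divisor $e_p>y$ have lower density at least $1/t_E$ for every $y$, so that the analogue of the Erd\H{o}s--Wagstaff theorem is false. The factor $t_E$ cannot be omitted, since a rational point of order $2$ makes $e_p$ even for all large $p$. That the groups $E(\F_p)$ are unusually far from cyclic on average in the CM case is known from work of Kowalski \cite{Kow} and of Freiberg and Pollack \cite{FP}.

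The value of $\eta$ has a simple explanation. If $\pi$ is the Frobenius endomorphism at an ordinary prime $p$, then $n$ kills $E(\F_p)$ as soon as $\pi-1$ divides $n$ in the endomorphism ring. A typical $n$ has about $\frac12\log\log n$ split prime factors, each with four ideal divisors, and about as many inert ones, each with two. It therefore has $(\log n)^{1+\eta+o(1)}$ divisors $\delta$ in that ring, and $\delta+1$ should be prime with probability about $1/\log n$. Over $\Z$ there are only $(\log n)^{\log 2+o(1)}$ divisors, which is too few.

The idea of finding shifted primes among a large supply of divisors goes back to Prachar \cite{Pra}. We carry it out by a second moment argument, as Ford, Luca and Pomerance \cite{FLP} do for Carmichael's function. We then pass from a modest probability of success to almost all $n$ by repeating the attempt in many ranges of primes, in the spirit of Maier and Tenenbaum \cite{MT}.

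The paper is organised as follows. Section \ref{sec:frob} turns the problem into one about divisors of $n$ in an imaginary quadratic field, and Section \ref{sec:tools} collects the analytic tools. Theorem \ref{thm:main} is proved in Section \ref{sec:lower} and Theorem \ref{thm:exp} in Section \ref{sec:upper}.

\section{Properties of Frobenius elements}\label{sec:frob}

Let $K$ be an imaginary quadratic field with ring of integers $\OO$, and write $\Nm$ for the absolute norm. Until Section \ref{sec:upper}, we let $E$ be an elliptic curve over a number field $F_0\supset K$, with CM by $\OO$ defined over $F_0$. We fix points $P_1,\dots,P_r\in E(F_0)$ that are linearly independent over $\OO$, allowing $r=0$. Implied constants may depend on these data and on $\ve$.

The Galois action on the adelic Tate module $T(E)$ is given by a character $\theta$ with values in $\widehat\OO^\times$. We begin by choosing a convenient field of definition.

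\begin{lemma}\label{lem:field}
There exist an even integer $t\geq2$ and a finite extension $F/F_0$ such that $P_1,\dots,P_r\in tE(F)$, and such that $\theta(\Gal(\overline F/F))$ is equal to
$$
G=\{u\in\widehat\OO^\times: u\equiv1\bmod t\}.
$$
\end{lemma}

\begin{proof}
Fix a compatible system of division points of each $P_i$. The action on these points and on the torsion defines a continuous homomorphism
$$
\Gal(\overline{F}_0/F_0)\longrightarrow T(E)^r\rtimes\widehat\OO^\times .
$$
The image of $\theta$ is open in $\widehat\OO^\times$ by the theory of complex multiplication \cite[\S4.5]{Serre}. Since the $P_i$ are independent over $\OO$, the kernel of $\theta$ has open image in $T(E)^r$, by the Kummer theory of Ribet \cite{Ribet} in the form given by Bertrand \cite[Theorem 1]{Ber}. The full image is therefore open, and so it contains $(tT(E))^r\rtimes G$ for some even $t$. We take $F$ to be the fixed field of the preimage of this subgroup. The chosen $t$-division points of the $P_i$ are then defined over $F$.
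\end{proof}

We fix $t$, $F$ and $G$ from now on. Let $\psi$ be the Hecke character of $E/F$ and let $\mathfrak F$ be its conductor. We use the following facts from \cite[\S\S II.9--II.10]{Adv}. A prime $\fP\nmid\mathfrak F$ has good reduction, and $\pi_\fP=\psi(\fP)$ is a generator of $\Nm_{F/K}\fP$ which reduces to the Frobenius endomorphism. Moreover, $\psi((\alpha))=\Nm_{F/K}\alpha$ if $\alpha\equiv1\bmod\mathfrak F$.

Since $E[t]\subset E(F)$, for $\fP\nmid t\mathfrak F$ we may write
$$
\pi_\fP=1+t\beta_\fP,\qquad \beta_\fP\in\OO .
$$
Note that $0<\Nm\beta_\fP\leq\Nm\pi_\fP=\Nm\fP$, because $t\geq 2$.

\begin{lemma}\label{lem:kill}
Let $\fP\nmid t\mathfrak F$ and suppose that $\beta_\fP\mid n$ in $\OO$. Then $tn$ kills $E(\F_\fP)$, and each $nP_i$ reduces to the identity modulo $\fP$.
\end{lemma}

\begin{proof}
The group $E(\F_\fP)$ is the kernel of $\pi_\fP-1=t\beta_\fP$, which divides $tn$. The second claim follows since $P_i\in tE(F)$.
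\end{proof}

Next we detect the divisors of $\beta_\fP$ by characters. For a non-zero ideal $\fn$ of $\OO$, let $G_\fn$ be the group of $u\in G$ with $u\equiv1\bmod t\fn$, and put
\begin{equation}\label{eq:g}
g(\fn)=\frac1{[G:G_\fn]}=\frac1{\Nm\fn}\prod_{\fp\mid\fn,\ \fp\nmid t}\Big(1-\frac1{\Nm\fp}\Big)^{-1}.
\end{equation}
Each continuous character $\chi$ of $G$ has a level $\ff_\chi$, such that $\chi$ is trivial on $G_\fn$ if and only if $\ff_\chi\mid\fn$. For large $X$, let $\mathcal P(X)$ be the set of primes of $F$ whose norm is a rational prime in $(\sqrt X,X]$. If $\fP\in\mathcal P(X)$ and $\Nm\fn\leq\sqrt X$, then $\pi_\fP$ is coprime to $t\fn$. It therefore defines a class in $G/G_\fn$, which is trivial exactly when $\fn\mid\beta_\fP$. By orthogonality,
\begin{equation}\label{eq:orth}
\sum_{\substack{\fP\in\mathcal P(X)\\ \fn\mid\beta_\fP}}\log\Nm\fP=g(\fn)\sum_{\ff_\chi\mid\fn}S(X,\chi),
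\quad\text{where}\quad
S(X,\chi)=\sum_{\fP\in\mathcal P(X)}\chi(\pi_\fP)\log\Nm\fP .
\end{equation}
The prime ideal theorem gives $S(X,1)\sim X$.

\section{Character sums and sieve estimates}\label{sec:tools}

The moduli $\fn$ that we need are typically divisible by a large rational integer. They are too sparse for the Bombieri--Vinogradov theorem, and we use the following mean value estimate instead.

\begin{lemma}\label{lem:mean}
There are constants $0<c<\frac12$ and $C>0$ with the following property. If $X$ is large and $\mathcal X(X)$ denotes the set of $\chi\neq1$ with $\Nm\ff_\chi\leq X^c$, then
$$
\sum_{\chi\in\mathcal X(X)}|S(X,\chi)|\ll X(\log X)^C
\quad\text{and}\quad
\sum_{\chi\in\mathcal X(X)}\frac{|S(X,\chi)|}{\Nm\ff_\chi}\ll\frac X{(\log X)^4}.
$$
\end{lemma}

\begin{proof}
The function $\chi\circ\psi$ is a ray class character of $F$ modulo $t\ff_\chi\mathfrak F$. Let $\xi_\chi$ be the primitive character inducing it, whose conductor has norm $O((\Nm\ff_\chi)^{[F:K]})$. It corresponds to $\chi\circ\theta$ under class field theory. Since $\theta$ maps onto $G$, the map $\chi\mapsto\xi_\chi$ is injective.

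There are $O(Q^2)$ primitive ray class characters of $F$ with conductor of norm at most $Q$. Let $Z(\sigma,Q,T)$ count the non-trivial zeros $\lambda$ of their $L$-functions with $\Re\lambda\geq\sigma$ and $|\Im\lambda|\leq T$. The zero density theorem provides a constant $B\geq 2$ such that
\begin{equation}\label{eq:zd}
Z(\sigma,Q,T)\ll(QT)^{B(1-\sigma)}(\log QT)^B\qquad(0\leq\sigma\leq1,\ Q,T\geq2);
\end{equation}
see \cite{Hux}, or \cite[\S3]{TZ} for a log-free form. Take $Q=X^{1/(3B)}$ and $T=Q^2$. Choose $c$ so small that the conductor of $\xi_\chi$ has norm at most $Q$ for all $\chi\in\mathcal X(X)$. The explicit formula \cite[Chapter 5]{IK} gives
$$
S(X,\chi)=-\sum_{|\Im\lambda|\leq T}\frac{X^\lambda-1}{\lambda}+O\Big(\frac{X(\log X)^2}{T}\Big),
$$
where $\lambda$ runs over the non-trivial zeros of $L(s,\xi_\chi)$. Here the error term absorbs the prime powers and the primes outside $\mathcal P(X)$, since $T\leq X^{1/3}$. Each summand has modulus at most $X^{\Re\lambda}\log X$. As $(QT)^B=X$, it follows from \eqref{eq:zd} that $X^\sigma Z(\sigma,Q,T)\ll X(\log X)^B$. Partial summation now yields the first bound, with $C=B+2$.

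In the second sum, the characters with $\Nm\ff_\chi>(\log X)^{C+4}$ are handled by the first bound. There are $(\log X)^{O(1)}$ others. For these we have $S(X,\chi)\ll_H X(\log X)^{-H}$ for every $H$, by the Siegel--Walfisz theorem for $F$ (see \cite{Gold}).
\end{proof}

We use the fundamental lemma of sieve theory in the following form, which follows from \cite[Fundamental Lemma 6.3]{IK}.

\begin{lemma}\label{lem:fund}
There is an absolute constant $s_0\geq 1$ with the following property. Consider a finite set with non-negative weights, and subsets $\mathcal E_p$ indexed by some primes $p\leq z$. Suppose that, for square-free products $q$ of these primes, the set $\bigcap_{p\mid q}\mathcal E_p$ has weight $h(q)W+R_q$. Here $W\geq 0$, and $h$ is multiplicative with $0\leq h(p)\leq\min\{6/p,9/10\}$. Then the weight of the elements in no $\mathcal E_p$ lies between $\frac12WV-R$ and $2WV+R$, where
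$$
V=\prod_p(1-h(p)),\qquad R=\sum_{q\leq z^{s_0}}|R_q|.
$$
\end{lemma}

As a first application we record an upper bound sieve inside an ideal.

\begin{lemma}\label{lem:lattice}
Let $\fa$ be a non-zero ideal of $\OO$ and let $2\leq v\leq Y$. For each prime $\fp$ above a rational prime $p\leq v$, let $\nu(\fp)\leq3$ classes of $\fa/\fa\fp$ be given. Then the number of $\beta\in\fa$ with $\Nm\beta\leq Y\Nm\fa$ that avoid all these classes is
$$
\ll Y\exp\Big(-\sum_\fp\frac{\nu(\fp)}{\Nm\fp}\Big),
$$
with an implied constant depending only on $K$.
\end{lemma}

\begin{proof}
As lattices, the ideals of $\OO$ fall into finitely many similarity classes. Hence each coset of $q\fa$ in $\fa$ contains $c_KY/q^2+O(\sqrt Y)$ elements of norm at most $Y\Nm\fa$, for a constant $c_K$. Let $\mathcal E_p$ be the union of the given classes above $p$. We apply Lemma \ref{lem:fund} to the primes $3<p\leq\min\{v,Y^{1/(8s_0)}\}$, with
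$$
1-h(p)=\prod_{\fp\mid p}\Big(1-\frac{\nu(\fp)}{\Nm\fp}\Big),\qquad R_q\ll q^2\sqrt Y .
$$
The remainder is $O(Y^{7/8})$, which is acceptable, and the omitted primes alter the sum in the statement by $O(1)$.
\end{proof}

\section{Shifted Frobenius divisors of a typical integer}\label{sec:lower}

Let $x$ be large and put $L=\log x$. The goal of this section is the following result, from which Theorem \ref{thm:main} will follow quickly.

\begin{proposition}\label{prop}
Let $0<\ve<\frac1{300}$. For all but $o(x)$ integers $n\leq x$, there are at least $L^{\eta-5\ve}$ rational primes $p>L$ of the form $p=\Nm\fP$, where $\fP$ is a prime of $F$ with $\beta_\fP\mid n$.
\end{proposition}

Let $s=\lceil(1+2s_0)/c\rceil$ and $J=\lfloor\ve\log L/\log(2s)\rfloor$, and put
$$
w=\exp(L^{\ve}),\qquad y=\exp(L^{1-3\ve}),\qquad z_j=\exp\big((2s)^jL^{1-2\ve}\big)\quad(0\leq j\leq J).
$$
Thus $z_{j+1}=z_j^{2s}$ and $\log z_J\leq L^{1-\ve}$. Let $m$ be the product of the distinct primes in $(w,y]$ that divide $n$. For $0\leq j<J$, let $n_j$ be the corresponding product for $(z_j,z_{j+1}]$. We shall find the required $\beta_\fP$ among the divisors of $mn_j$ for some $j$.

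Since $\log z_J=o(\log x)$, we may use the Kubilius model \cite[Chapter 3]{Ell}. For a uniformly random $n\leq x$, the joint law of the events $p\mid n$, with $p\leq z_J$, is within $o(1)$ in total variation of the law of independent events of probabilities $1/p$. We work in the independent model, with probability $\PP$ and expectation $\EE$. In particular, $m,n_0,\dots,n_{J-1}$ are independent.

Write $\tau_K(m)$ for the number of ideals dividing $m\OO$. Given $\rho\in K^\times$ which is a unit at the primes above every $p\leq L$, let
$$
\fS(\rho)=\prod_{\substack{p\leq L\\ \rho\equiv1\bmod\fp\text{ for some }\fp\mid p}}\Big(1+\frac2p\Big).
$$
For a fractional ideal $\mathfrak c$ prime to these $p$, let $\fS^*(\mathfrak c)$ be the sum of $\fS(\rho)$ over the generators $\rho$ of $\mathfrak c$. There are at most six generators, and so $\fS^*(\mathfrak c)\ll(\log L)^2$. Finally, we set
$$
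\Sigma(m)=\frac1{\tau_K(m)^2}\sum_{\fd,\fd'\mid m}\fS^*(\fd'\fd^{-1}).
$$

\begin{definition}\label{def:reg}
We say that $m$ is \emph{regular} if the following conditions hold:
\begin{enumerate}
\item[(i)] $m^2\leq z_0$;
\item[(ii)] $\tau_K(m)\geq L^{1+\eta-5\ve}$;
\item[(iii)] $\Sigma(m)\leq\sqrt{\log L}$;
\item[(iv)] for every power of two $X\in[z_0,z_J]$, we have
$$
\sum_{\substack{\chi\in\mathcal X(X)\\ (\ff_\chi,m)\neq(1)}}|S(X,\chi)|\leq\frac X{L^4}.
$$
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reg}
The integer $m$ is regular with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We have $\EE\log m\ll\log y=L^{-\ve}\log z_0$, so that (i) follows from Markov's inequality. Each split prime factor of $m$ contributes $\log4$ to $\log\tau_K(m)$, and each inert one contributes $\log 2$. By Mertens' theorem in arithmetic progressions, $\log\tau_K(m)$ has mean $(1+\eta)(1-4\ve)\log L+O(1)$ and variance $O(\log L)$. Since $4(1+\eta)<5$, Chebyshev's inequality gives (ii).

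A fixed ideal of norm at most $x$ shares a factor with $m$ with probability $O(L/w)$. By Lemma \ref{lem:mean}, the sum in (iv) therefore has expectation $O(XL^{C+1}/w)$. There are $O(L)$ values of $X$, so (iv) fails with probability $O(L^{C+6}/w)=o(1)$.

For (iii) it suffices to prove that $\EE\,\Sigma(m)\ll1$. We first claim that
\begin{equation}\label{eq:BT}
\sum_{w<\ell\leq y}\frac{\fS(\ell\rho)}{\ell}\ll\log L,
\end{equation}
uniformly in $\rho$, where $\ell$ runs over primes. Expanding the product, we see that $\fS(\ell\rho)$ is the sum of $2^{\omega(q)}/q$ over those $q\mid\prod_{p\leq L}p$ for which $\ell$ lies in a certain set of at most $2^{\omega(q)}$ classes modulo $q$. By the Brun--Titchmarsh inequality, the terms with $q\leq\sqrt w$ contribute
$$
\ll\log L\sum_q\frac{4^{\omega(q)}}{q\varphi(q)}\ll\log L
$$
to \eqref{eq:BT}. For the other terms we ignore the condition on $\ell$ and use Rankin's trick:
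$$
\sum_{q>\sqrt w}\frac{2^{\omega(q)}}q\leq w^{-1/(2\log L)}\prod_{p\leq L}\Big(1+\frac{2e}p\Big)\ll1 .
$$
This proves \eqref{eq:BT}.

Given $m$, choose two ideal divisors $\fd,\fd'$ of $m$ uniformly and independently. Then $\EE\,\Sigma(m)=\EE\,\fS^*(\fd'\fd^{-1})$, and the components of $(m,\fd,\fd')$ at different rational primes are independent. Let $U$ be the set of inert primes that divide $\fd'$ but not $\fd$. Each inert $\ell\in(w,y]$ lies in $U$ with probability $1/(4\ell)$, whence $\mu=\EE\,\#U\asymp\log L$. By Chernoff's inequality, the event $\#U<\mu/2$ has probability at most $e^{-\mu/8}$, and so it contributes $o(1)$. The complementary event contributes at most
$$
\frac2\mu\sum_{\ell}\EE\big[\mathbf 1_{\ell\in U}\,\fS^*(\fd'\fd^{-1})\big]
=\frac2\mu\sum_{\ell}\frac1{4(\ell-1)}\EE\big[\mathbf 1_{\ell\nmid m}\,\fS^*(\ell\fd'\fd^{-1})\big],
$$
where $\ell$ runs over the inert primes in $(w,y]$. The generators of $\ell\fd'\fd^{-1}$ are the numbers $\ell\rho$ with $(\rho)=\fd'\fd^{-1}$. Taking the sum inside the expectation and applying \eqref{eq:BT}, we obtain the bound $O(1)$.
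\end{proof}

We now fix a regular $m$ and an index $0\leq j<J$, and we write $z=z_j$ and $\tau=\tau_K(m)$. Every $\fd\mid m$ satisfies $\Nm\fd\leq z$, and
\begin{equation}\label{eq:tau}
\frac{\tau}{\log z}\geq L^{\eta-4\ve}\geq1 .
\end{equation}
Let $\mathcal L$ be the set of square-free ideals $\fl\neq(1)$ of $\OO$ such that $\Nm\fl\leq z^{2s}$ and $\Nm\fl$ has no prime factor up to $z$. Let $\mathcal B$ be the set of values $\beta_\fP$ for which $\Nm\fP$ is a rational prime exceeding $z$. We define
$$
f(\fl)=\#\{\beta\in\mathcal B:(\beta)=\fd\fl\text{ for some }\fd\mid m\},
\qquad
M_i=\sum_{\fl\in\mathcal L}\frac{f(\fl)^i}{\Nm\fl}\quad(i=1,2),
$$
and we note that
$$
M_0=\sum_{\fl\in\mathcal L}\frac1{\Nm\fl}\leq\prod_{z<p\leq z^{2s}}\Big(1+\frac1p\Big)^2\ll1 .
$$
The next two estimates are uniform in $m$ and $j$.

\begin{lemma}\label{lem:M1}
We have $M_1\gg\tau/\log z$.
\end{lemma}

\begin{proof}
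Fix $\fd\mid m$ and a power of two $X\in[z^s,z^{2s}]$. We sieve the primes $\fP\in\mathcal P(X)$ with $\fd\mid\beta_\fP$, weighted by $\log\Nm\fP$. For $p\leq z$, let $\mathcal E_p$ consist of those with $\fd\fp\mid\beta_\fP$ for some $\fp\mid p$.

For square-free $\fq$, it follows from \eqref{eq:g} that $g(\fd\fq)=g(\fd)\prod_{\fp\mid\fq}h_\fp$. Here $h_\fp=1/\Nm\fp$ if $\fp\mid t\fd$, and $h_\fp=1/(\Nm\fp-1)$ otherwise. Since $t$ is even, we always have $h_\fp\leq\frac12$. By \eqref{eq:orth} and inclusion--exclusion over the primes above each $p$, we may apply Lemma \ref{lem:fund} with
$$
W=g(\fd)S(X,1)\gg\frac X{\Nm\fd},\qquad 1-h(p)=\prod_{\fp\mid p}(1-h_\fp),\qquad V\gg\frac1{\log z},
$$
and
$$
R\leq\sum_{\Nm\fq\leq z^{2s_0}}g(\fd\fq)\sum_{\substack{\chi\neq1\\ \ff_\chi\mid\fd\fq}}|S(X,\chi)| .
$$
All these characters belong to $\mathcal X(X)$, because $\Nm(\fd\fq)\leq z^{1+2s_0}\leq X^c$. We have $g(\fd\fq)\ll(\log X)/\Nm(\fd\fq)$. Moreover, if $\ff_\chi$ is coprime to $m$, then $\ff_\chi\mid\fq$. Summing over $\fq$ first, we deduce that
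$$
R\ll\frac{(\log X)^2}{\Nm\fd}\Bigg(\sum_{\chi\in\mathcal X(X)}\frac{|S(X,\chi)|}{\Nm\ff_\chi}+\sum_{\substack{\chi\in\mathcal X(X)\\(\ff_\chi,m)\neq(1)}}|S(X,\chi)|\Bigg)\ll\frac X{\Nm\fd(\log X)^2},
$$
by Lemma \ref{lem:mean} and Definition \ref{def:reg}(iv). The sifted set therefore has weight $\gg X/(\Nm\fd\log z)$.

Each value of $\beta_\fP$ arises from $O(1)$ primes $\fP$. Hence there are $\gg X/(\Nm\fd(\log z)^2)$ elements $\beta\in\mathcal B\cap\fd$ with $\Nm\beta\leq X$ such that the norm of $\fl=\beta\fd^{-1}$ has no prime factor up to $z$. Among them, the number with $\fl=(1)$ or with $\fl$ not square-free is
$$
\ll1+\sum_{\Nm\fp>z}\frac X{\Nm\fd(\Nm\fp)^2}\ll\frac X{z\Nm\fd}.
$$
It follows that
$$
\frac{\Nm\fd}X\,\#\{\beta\in\mathcal B:\beta\fd^{-1}\in\mathcal L,\ \Nm\beta\leq X\}\gg\frac1{(\log z)^2}.
$$
We sum this over the $\gg\log z$ values of $X$. A given $\beta$ receives a total weight of at most $2\Nm\fd/\Nm\beta=2/\Nm\fl$. Summing over $\fd$ completes the proof.
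\end{proof}

\begin{lemma}\label{lem:M2}
We have $M_2\ll M_1^2\sqrt{\log L}$.
\end{lemma}

\begin{proof}
The difference $M_2-M_1$ counts, with weight $1/\Nm\fl$, the pairs of distinct $\beta,\beta'\in\mathcal B$ with $(\beta)=\fd\fl$ and $(\beta')=\fd'\fl$, where $\fl\in\mathcal L$ and $\fd,\fd'\mid m$. For such a pair, $\rho=\beta'/\beta\neq1$ is a generator of $\fd'\fd^{-1}$.

Fix $\fd,\fd',\rho$ and let $Y\geq z$. We count the $\beta$ with $\Nm\fl\leq Y$. Let $\fp\nmid tm$ lie above a prime $p\leq z$. Then $\fd/\fd\fp\cong\OO/\fp$, and $\fp$ divides none of $\beta$, $1+t\beta$ and $1+t\rho\beta$. Thus $\beta$ avoids three classes modulo $\fp$, or two if $\rho\equiv1\bmod\fp$. By Lemma \ref{lem:lattice} and Mertens' theorem for $K$, the number of $\beta$ is
$$
\ll\frac Y{(\log z)^3}\exp\Bigg(\sum_{\fp\mid tm}\frac3{\Nm\fp}+\sum_{\substack{\fp\nmid tm\\ \rho\equiv1\bmod\fp}}\frac1{\Nm\fp}\Bigg).
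$$
The first sum is $O(1+L/w)=O(1)$. The primes in the second sum divide $m(\rho-1)$, which is a non-zero element of $\OO$ of norm at most $4m^4\leq4z^2$. There are therefore $O(L)$ of them, and those above rational primes $p>L$ contribute $O(1)$. Hence the count is $O(\fS(\rho)Y/(\log z)^3)$.

We now sum over $O(\log z)$ dyadic ranges for $\Nm\fl\in(z,z^{2s}]$, and then over $\fd,\fd',\rho$. This gives
$$
M_2-M_1\ll\frac{\tau^2\,\Sigma(m)}{(\log z)^2}\ll M_1^2\sqrt{\log L},
$$
by Lemma \ref{lem:M1} and Definition \ref{def:reg}(iii). Finally, $M_1\gg1$ by \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\mathcal L_j^*$ be the set of $\fl\in\mathcal L$ with $f(\fl)\geq M_1/(2M_0)$. These ideals contribute at least $M_1/2$ to $M_1$. The Cauchy--Schwarz inequality and Lemma \ref{lem:M2} therefore give
$$
\sum_{\fl\in\mathcal L_j^*}\frac1{\Nm\fl}\geq\frac{M_1^2}{4M_2}\gg\frac1{\sqrt{\log L}} .
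$$
For $\fl\in\mathcal L$, let $a(\fl)$ be the product of the rational primes dividing $\Nm\fl$. As $\fl$ is square-free, it divides $a(\fl)$. The integer $a(\fl)$ has at most $2s$ prime factors, so each value arises from at most $4^{2s}$ ideals. Furthermore,
$$
\PP\big(n_j=a(\fl)\big)\geq\frac1{a(\fl)}\prod_{z<p\leq z^{2s}}\Big(1-\frac1p\Big)\gg\frac1{\Nm\fl}.
$$
Hence $n_j$ is divisible by a member of $\mathcal L_j^*$ with probability $\gg1/\sqrt{\log L}$.

The set $\mathcal L_j^*$ depends only on $m$ and $j$. For a fixed regular $m$, we thus have $J\gg\log L$ independent events, and the probability that none of them occurs is $o(1)$, uniformly in $m$. In view of Lemma \ref{lem:reg}, with probability $1-o(1)$ the integer $m$ is regular and there exist $j$ and $\fl\in\mathcal L_j^*$ with $\fl\mid n_j$. In that case $mn_j$ is divisible by at least
$$
f(\fl)\gg\frac{\tau}{\log z_j}\geq L^{\eta-4\ve}
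$$
elements $\beta\in\mathcal B$. Each of them gives a prime $p=\Nm(1+t\beta)>z_0>L$, and at most twelve elements of $\OO$ have a given prime norm. Since $mn_j\mid n$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every CM elliptic curve is isogenous to one whose endomorphism ring is a maximal order $\OO$. Over a suitable finite extension $F_0$ of $k$, we can therefore find a curve $E$ as in Section \ref{sec:frob}, an isogeny $\phi:E^r\to A$, and points $P_1,\dots,P_r\in E(F_0)$ with $\phi(P_1,\dots,P_r)=P$. A non-trivial $\OO$-linear relation among the $P_i$ would place $\Z P$ in an algebraic subgroup of dimension $r-1$. Hence the $P_i$ are independent.

We apply Proposition \ref{prop}. For each of the primes $\fP$ that it provides, Lemma \ref{lem:kill} shows that $n(P_1,\dots,P_r)$ reduces to the identity. When $x$ is large, $E$ and $A$ have good reduction at these primes, and so $nP$ reduces to the identity too. The prime of $k$ below $\fP$ therefore divides $D_n$. We conclude that $\omega(D_n)\geq(\log x)^{\eta-5\ve}$ for all but $o(x)$ integers $n\leq x$, and $\ve$ may be taken arbitrarily small.
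\end{proof}

\section{The exponent of $E(\F_p)$}\label{sec:upper}

It remains to show that $\eta$ cannot be improved in Theorem \ref{thm:exp}. Let $\omega_K^*(n)$ be the number of prime elements $\varpi\in\OO$ with $\varpi-1\mid n$. We continue to write $L=\log x$.

\begin{lemma}\label{lem:upper}
For any $\ve>0$, we have $\omega_K^*(n)\leq L^{\eta+3\ve}$ for all but $o(x)$ integers $n\leq x$.
\end{lemma}

\begin{proof}
Let $n(u)$ be the largest divisor of $n$ whose prime factors are at most $u$. We call $n\leq x$ \emph{typical} if it is not divisible by the square of a prime exceeding $L$, and if
\begin{equation}\label{eq:typ}
\tau_K(n(u))\leq L^\ve(\log u)^{1+\eta}\quad\text{for all }u\geq3 .
\end{equation}
All but $o(x)$ integers are typical. Indeed, let $I=\lceil4/\ve\rceil$ and $u_i=\exp(L^{i/I})$, for $1\leq i\leq I$. The Tur\'an--Kubilius inequality shows that $\log\tau_K(n(u_i))=(1+\eta)\log\log u_i+o(\log L)$ for all these $i$, with $o(x)$ exceptions. Then \eqref{eq:typ} follows by monotonicity.

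Let $n$ be typical and let $\delta=\varpi-1$ divide $n$. There are at most $6\tau_K(n(L))\ll L^{2\ve}$ such $\delta$ whose norm has no prime factor exceeding $L$. Otherwise, let $\ell$ be the largest prime factor of $\Nm\delta$, and let $u$ be the power of two with $u<\ell\leq2u$. Then
$$
n=b\ell,\qquad b\leq x/u,\qquad(\delta)=\fa\fl,\qquad\fa\mid b(2u),\qquad(1)\neq\fl\mid\ell .
$$
We claim that, for fixed $u$ and $\fa$, the number of possible pairs $(\ell,\delta)$ is
\begin{equation}\label{eq:claim}
\ll\frac{u(\log L)^{O(1)}}{(\log u)^2}.
\end{equation}
Put $v=u^{1/3}$. The prime element $\delta+1$ has norm at least $(\sqrt u-1)^2>v^2$, and so it is coprime to every $p\leq v$. We shall also use that $\sum_{p\mid N}1/p\leq\log\log L+O(1)$ for $1\leq N\leq x^{O(1)}$.

Suppose first that $\Nm\fl=\ell$. Then $\delta\in\fa$ avoids the classes $0$ and $-1$ modulo each $\fp\nmid\fa$ above a prime $p\leq v$. In this case \eqref{eq:claim} follows from Lemma \ref{lem:lattice}, with $Y=2u$.

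Otherwise $\fl=(\ell)$ and $\delta=\alpha\ell$, where $\alpha$ is one of at most six generators of $\fa$. If $\alpha\in\Z$, then $\ell$ avoids two classes modulo each $p\leq v$ with $p\nmid\alpha$. If $\alpha\notin\Z$, then $\ell$ avoids $0$ modulo every $p\leq v$. It also avoids the two distinct classes $-\alpha^{-1}$ and $-\overline\alpha^{-1}$ in $\OO/\fp=\F_p$, whenever $p=\fp\overline\fp\leq v$ splits and $p\nmid\Nm\alpha\,\Nm(\alpha-\overline\alpha)$. In both cases \eqref{eq:claim} follows by applying Lemma \ref{lem:fund} to the integers up to $2u$, with the primes $3<p\leq u^{1/(4s_0)}$.

By \eqref{eq:typ}, each $b$ that occurs allows at most $L^\ve(\log2u)^{1+\eta}$ ideals $\fa$. Summing over $b$ and over the powers of two $u\in[2,x]$, we obtain
$$
\sum_{\substack{n\leq x\\ n\text{ typical}}}\omega_K^*(n)\ll xL^{2\ve}+xL^\ve(\log L)^{O(1)}\sum_u(\log u)^{\eta-1}\ll xL^{\eta+2\ve}.
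$$
The lemma now follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $E/\Q$ have CM by an order in $K$. Over some number field $F_0\supset K$ there is an isogeny $E\to E'$, of degree $d$ say, where $E'$ has CM by $\OO$ defined over $F_0$. We apply Proposition \ref{prop} to $E'$, with $r=0$, and put $t_E=dt$. If $p=\Nm\fP$ is a large prime and $\beta_\fP\mid n$, then $tn$ kills $E'(\F_\fP)$ by Lemma \ref{lem:kill}. Hence $t_En$ kills $E(\F_\fP)=E(\F_p)$, and the lower bound follows.

For the upper bound, let $p\geq5$ be a prime of good reduction that is unramified in $K$, and suppose that $e_p\mid n$. If $p$ splits, then the reduction is ordinary and its endomorphism ring is an order in $K$. The Frobenius endomorphism $\pi$ is a prime element of $\OO$. Since $\pi-1$ is separable and $n$ kills its kernel, we have $\pi-1\mid n$.

If $p$ is inert, then $\#E(\F_p)=p+1$. The integer $(p+1)/e_p$ divides $p-1$ by the Weil pairing, and so it is at most $2$. Thus $\varpi-1\mid2n$ for the prime element $\varpi=-p$.

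It follows that $\omega_E(n)\leq\omega_K^*(2n)+O(1)$. Lemma \ref{lem:upper} now gives the upper bound for almost all $n$, and hence for almost all multiples of $t_E$.
\end{proof}

\end{document}
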